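\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remarks}{Remarks}

\title[Maass' differential equations]{The Siegel modular solutions of \\ Maass' differential equations}
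\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maass showed in 1953 that the real-analytic Siegel Eisenstein series of type $(\alpha,\beta)$ satisfies a system of second order differential equations. We determine all modular solutions of moderate growth of this system, for the full Siegel modular group of every degree $n\ge 2$ and for every type. They are spanned by at most one Eisenstein series, by derivatives of holomorphic or antiholomorphic Siegel modular forms, and by lifts of even Maass cusp forms. The proof combines a limit process at the boundary, which lowers the degree, with Arthur's classification of the discrete spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Siegel's theory of indefinite quadratic forms leads to the Eisenstein series
\begin{equation}\label{eq:eis}
E_{\alpha,\beta}(Z)=\sum_{C,D}\det(CZ+D)^{-\alpha}\det(C\overline Z+D)^{-\beta}\qquad(\alpha-\beta\in2\Z),
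\end{equation}
where $Z=X+iY$ lies in the Siegel upper half space $\HH_n$ and $(C,D)$ runs over the coprime symmetric pairs modulo $\GL_n(\Z)$. Maass \cite{Ma53,Ma71} found a substitute for the Cauchy-Riemann equations for these series: they are annihilated by the $n\times n$ matrix of operators
\begin{equation}\label{eq:omega}
\Omega_{\alpha,\beta}:=-4Y\,{}^t(Y\partial_{\overline Z})\,\partial_Z-2i\beta\,Y\partial_Z+2i\alpha\,Y\partial_{\overline Z}.
\end{equation}
In harmonic analysis the same equations are known as the Hua system. Their solutions on $\HH_n$ have been studied by means of Poisson integrals (see Johnson and Kor\'anyi \cite{JK} and Oshima and Shimeno \cite{OS}).

Much less is known about the space $\MM_n(\alpha,\beta)$ of those solutions that transform like \eqref{eq:eis} under $\Gamma_n:=\Sp_n(\Z)$ and have moderate growth (see Definition~\ref{def:space}). For $n=1$ these are Maass' wave forms. For $n=2$, Maass \cite{Ma53} solved the differential equations for the Fourier coefficients. For $n=2$ and type $(\frac12,j-\frac12)$ with $j$ odd, Bringmann, Raum, and Richter \cite{BRR} examined which of his solutions are compatible with the growth condition, and they applied Kohnen's \cite{Ko} limit process to the Fourier-Jacobi coefficients of positive index. Raum and Richter \cite{RR} added limit processes for the remaining indices and proved that the space is one-dimensional if $j>3$. We know of no other case with $n\ge2$ in which a nonzero space $\MM_n(\alpha,\beta)$ has been determined. The classification of the discrete spectrum does not suffice for this purpose, because the solutions need not be square-integrable.

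Here we determine $\MM_n(\alpha,\beta)$ for all $n\ge2$ and all $\alpha,\beta\in\C$ with $\alpha-\beta\in\Z$. We always write
\[
\kappa:=\alpha-\beta,\qquad \ell:=\alpha+\beta,\qquad k:=n+1-\ell,\qquad s:=\tfrac12(\ell-k).
\]
An integer $w\in\{\ell,k\}$ is called \emph{admissible} if $|\kappa|-w$ is even and nonnegative, and if moreover $w\ge\frac n2$ or $w=|\kappa|$. There is at most one admissible weight. Let $M_w^0(\Gamma_n)$ be the space of holomorphic Siegel modular forms of weight $w$ whose constant Fourier coefficient vanishes. Let $\delta_w:=\det(Y)^{\frac{n-1}2-w}\det(\partial_Z)\det(Y)^{w-\frac{n-1}2}$ be the Maass operator that raises the weight from $w$ to $w+2$.

\begin{thm}\label{main}
Let $n\ge2$. Then $\MM_n(\alpha,\beta)=\mathcal E\oplus\mathcal N$. If $\kappa$ is odd, then $\mathcal E=0$. If $\kappa$ is even, then $\mathcal E$ is the line spanned by the leading Laurent coefficient of $E_{\alpha+z,\beta+z}$ at $z=0$. The space $\mathcal N$ is as follows.
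\begin{enumerate}[(a)]
\item If $w$ is admissible, then $\mathcal N\cong M_w^0(\Gamma_n)$. For $\kappa\ge0$ the isomorphism sends $f$ to $\det(Y)^{-\beta}\delta_{\kappa-2}\cdots\delta_{w+2}\delta_wf$. The case $\kappa<0$ arises from it by $Z\mapsto-\overline Z$.
\item If $\ell\notin\Z$ and both $n$ and $\kappa$ are even, then $\mathcal N$ is the subspace of square-integrable forms. It has a basis of Hecke eigenforms $F_u$, where $u$ runs over the normalized even Hecke-Maass cusp forms on $\SL_2(\Z)$ with Laplace eigenvalue $\frac14-s^2$. The standard $L$-function of $F_u$ is $\zeta(z)\prod_{j=1}^nL(z+\frac{n+1}2-j,u)$.
\item In all other cases $\mathcal N=0$.
\end{enumerate}
\end{thm}

\begin{remarks}\
\begin{enumerate}
\item Suppose that $\kappa$ is even and that there is no admissible weight. Then Maass' equations characterize the Eisenstein series, unless $n$ is even and $\frac14-s^2$ is the eigenvalue of an even Maass cusp form. The theorem also gives $\dim\MM_2(\frac12,j-\frac12)=1$ for every odd integer $j$.
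\item The three kinds of solutions are known, and the new assertion is that there are no others. The $F_u$ are analogs of Ikeda's lifts \cite{Ik}. For $n=2$ they belong to the representations constructed by Piatetski-Shapiro \cite{PS}.
\item The proof uses Arthur's classification \cite{Ar}, in the form stated in Theorem~\ref{thm:arthur}. The results that were assumed without proof in \cite{Ar} are completed in the preprints \cite{AGIKMS,HD}.
\end{enumerate}
\end{remarks}

In Section~2 we rewrite Maass' equations as a quadratic relation in the enveloping algebra. In Section~3 we follow this relation to the boundary, where it restricts the constant terms and the Fourier series of a solution. Section~4 treats square-integrable solutions. In Section~5 we show that the Eisenstein series is unique, and then we prove Theorem~\ref{main}.

\section{Maass' differential equations}

Let $G:=\Sp_n(\R)\subset\GL_{2n}(\R)$, let $K\cong\mathrm U(n)$ be the stabilizer of $iI_n$, and let $\fg=\fk\oplus\fp$ be the complexified Lie algebra, with $\fp=\fp^+\oplus\fp^-$. The matrix $\partial_Z$ has entries $\frac12(1+\delta_{ab})\partial/\partial z_{ab}$. For $g=\left(\begin{smallmatrix}*&*\\C&D\end{smallmatrix}\right)\in G$ put
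\[
(F|g)(Z):=\det(CZ+D)^{-\kappa}\,|\det(CZ+D)|^{-2\beta}F(gZ).
\]

\begin{defn}\label{def:space}
The space $\MM_n(\alpha,\beta)$ consists of the real-analytic $F:\HH_n\to\C$ with the following properties:
\begin{enumerate}
\item $F|\gamma=F$ for all $\gamma\in\Gamma_n$.
\item $\Omega_{\alpha,\beta}F=0$.
\item $F=O(\tr(Y)^c)$ on Siegel's fundamental domain $\mathcal F$, for some $c$.
\end{enumerate}
\end{defn}

We identify $F$ with the function $\varphi(g):=(F|g)(iI_n)$ on $\Gamma_n\backslash G$. It has \emph{type} $\kappa$, that is, $K$ acts on it through $\det^\kappa$. Square-integrability always refers to $\varphi$. The substitution $Z\mapsto-\overline Z$ interchanges $\alpha$ and $\beta$, so from now on we assume that $\kappa\ge0$.

\subsection{A quadratic relation}

We label rows and columns by $1,\dots,n$ and $1',\dots,n'$. We put $a''=a$ and order the labels by $1<\dots<n<n'<\dots<1'$. Let $\theta_a$ be $1$ for unprimed and $-1$ for primed $a$. In terms of matrix units $e_{ab}$, the elements $A_{ab}:=e_{ab}-\theta_a\theta_be_{b'a'}$ span $\fg$, and
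\begin{equation}\label{eq:comm}
[A_{ab},A_{cd}]=\delta_{bc}A_{ad}-\delta_{ad}A_{cb}-\theta_a\theta_b(\delta_{ca'}A_{b'd}-\delta_{db'}A_{ca'}).
\end{equation}
Consider the following matrices over the enveloping algebra $U(\fg)$:
\[
\mathbf A:=(A_{ab}),\qquad \mathbf R:=\mathbf A^2-(n+1)\mathbf A+\ell k=(\mathbf A-\ell)(\mathbf A-k).
\]
The entries of $\mathbf R$ span an $\mathrm{Ad}(G)$-stable space. If they annihilate a function, they therefore annihilate all its derivatives and right translates. By \eqref{eq:comm} we have $\sum_c[A_{ac},A_{cb}]=(2n+2)A_{ab}$, which gives
\begin{equation}\label{eq:sym}
R_{ab}=\theta_a\theta_bR_{b'a'}.
\end{equation}

Let $P$ be the standard parabolic subgroup with Levi factor $\GL_{n_1}\times\dots\times\GL_{n_q}\times\Sp_r$, and let $\fu$ be the Lie algebra of its unipotent radical. Let $I$ be the set of labels of one factor, with smallest element $m+1$. For a factor $\GL_{n_j}$ we take only the unprimed labels. Write $\mathbf A_I:=(A_{ab})_{a,b\in I}$ and $H_m:=A_{11}+\dots+A_{mm}$. For $a,b\in I$ we have
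\begin{equation}\label{eq:reduce}
R_{ab}\equiv\bigl(\mathbf A_I^2-(n+1-m)\mathbf A_I+\ell k-H_m\bigr)_{ab}\pmod{\fu\,U(\fg)}.
\end{equation}
Indeed, $A_{ac}\in\fu$ if $c$ comes after $I$. If $c\le m$, then $A_{cb}\in\fu$, and so $A_{ac}A_{cb}\equiv[A_{ac},A_{cb}]=A_{ab}-\delta_{ab}A_{cc}$.

Relations between Hua operators and minimal polynomials of matrices such as $\mathbf A$ are studied in \cite{OS}. We need the following version.

\begin{prop}\label{prop:relation}
We have $\Omega_{\alpha,\beta}F=0$ if and only if $\mathbf R\varphi=0$.
\end{prop}

\begin{proof}
After a Cayley transform we may assume that, for unprimed $a$ and $b$, the elements $A_{ab}$, $A_{ab'}$, and $A_{a'b}$ span $\fk$, $\fp^+$, and $\fp^-$, respectively. The algebra $U(\fg)$ acts on functions of type $\kappa$ through $U(\fg)\otimes_{U(\fk)}\det^\kappa$, whose associated graded space is the symmetric algebra of $\fp$. Let $V$ be the standard representation of $K$, so that $\fp^+=\mathrm{Sym}^2V$.

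In this quotient the $R_{ab'}$ have order at most one. They are skew-symmetric by \eqref{eq:sym}, so they define a $K$-map $\bigwedge^2V\to\C\oplus\fp$, which must vanish. The same holds for the $R_{a'b}$. The $R_{a'b'}$ repeat the $R_{ab}$.

The $R_{ab}$ have the symbols $\sum_{c\le n}A_{ac'}A_{c'b}$. Up to a factor and a transposition, these are the symbols of $\Omega_{\alpha,\beta}$ at $iI_n$. By \cite[\S8]{Ma71}, the operator $\Omega_{\alpha,\beta}$ commutes with the slash action up to conjugation by the matrix automorphy factor. Hence it corresponds to a $K$-equivariant matrix of operators on $\varphi$. After normalization, its difference from $(R_{ab})$ is a $K$-map $V\otimes V^*\to\C\oplus\fp$, and so it is a constant multiple of the identity matrix.

To find the constant, take $F=1$, which is annihilated by $\Omega_{\alpha,\beta}$. The corresponding $\varphi$ is left invariant under the translations, and it equals $\det^\ell$ on $\GL_n(\R)^+$. By \eqref{eq:sym} and \eqref{eq:reduce} for the Siegel parabolic subgroup, the central element $\tr\mathbf R$ annihilates it. Thus the constant is zero.
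\end{proof}

The traces of the powers of $\mathbf A$ generate the center of $U(\fg)$. Hence all modules annihilated by $\mathbf R$ have the same infinitesimal character. The function $F=1$ lies in the degenerate principal series $I(s)$, which is obtained by normalized induction from the character $\sgn(\det)^\kappa|\det|^s$ of the Siegel parabolic subgroup. So this infinitesimal character is the multiset
\begin{equation}\label{eq:inf}
\{0\}\cup\{\pm s+j:\ j\in[n]\},\qquad [d]:=\{\tfrac{1-d}2,\tfrac{3-d}2,\dots,\tfrac{d-1}2\}.
\end{equation}
In particular, $\MM_n(\alpha,\beta)$ is the space of automorphic forms of type $\kappa$ on $\Gamma_n\backslash G$ that are annihilated by $\mathbf R$. We keep $\kappa$ fixed and denote this space by $\MM_n(s)$. Note that $\MM_n(s)=\MM_n(-s)$. We call $(\ell,k)$ its \emph{roots}.

\subsection{Unitary modules and holomorphic forms}

An irreducible $(\fg,K)$-module that contains the $K$-type $\det^\kappa$ is determined by its infinitesimal character \cite{Zh}. Let $L$ be the one that belongs to \eqref{eq:inf}. It is a constituent of $I(s)$. Hence $\det^\kappa$ occurs once in $L$, and the highest weights $a_1\ge\dots\ge a_n$ of the $K$-types of $L$ have all entries congruent to $\kappa$ modulo $2$. A nonzero square-integrable $\varphi\in\MM_n(s)$ generates a unitarizable module isomorphic to $L$.

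\begin{lemma}\label{la:unitary}
Suppose that $L$ is unitarizable. Let $\Sigma$ be the set of last entries $a_n$ of the highest weights of its $K$-types.
\begin{enumerate}[(a)]
\item If $a\in\Sigma$, then $(a-\ell)(a-k)\ge0$. If also $a\notin\{\ell,k\}$, then $a-2\in\Sigma$.
\item If $\ell\in\Z$, $s\ge1$, and $\kappa>k$, then $\ell$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Cayley transform as above, so that the adjoint of $A_{nc'}$ is $-A_{c'n}$. Let $v$ be a highest weight vector of a $K$-type with last entry $a$. Then $A_{cn}v=0$ for $c<n$, and $R_{nn}v=0$ yields
\[
(a-\ell)(a-k)\|v\|^2=\sum_{c=1}^n\|A_{c'n}v\|^2.
\]
If this is nonzero, then $\fp^-U(\fk)v$ has a weight with an entry below $a$. It has no weight with an entry below $a-2$, so $a-2\in\Sigma$ by parity. This proves (a).

In (b), the set $\Sigma$ contains $\kappa$ and avoids the open interval $(k,\ell)$, which contains $\ell-1$. Hence $\kappa\ge\ell$, and the sequence $\kappa,\kappa-2,\dots$ must reach $\ell$.
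\end{proof}

Let $D:=\det(\fp^+)\in U(\fg)$. Up to a constant it acts as the operators $\delta_w$. A holomorphic function of weight $w$ is annihilated by $\Omega_{w,0}$, so the module that it generates is annihilated by $(\mathbf A-w)(\mathbf A-n-1+w)$. For $w>\frac{n-1}2$ the generalized Verma module $U(\fp^+)\otimes\det^w$ is irreducible \cite{Wa}. In that range $D^j$ is injective on holomorphic functions of weight $w$.

\begin{defn}
A form $\varphi\in\MM_n(s)$ is of \emph{holomorphic type} and weight $w$ if $w$ is admissible and $\varphi=D^{(\kappa-w)/2}f$ for a holomorphic modular form $f$ of weight $w$.
\end{defn}

If $w$ is admissible, then the irreducible module of lowest weight $w$ contains $\det^\kappa$, and so it is $L$. This proves the next lemma.

\begin{lemma}\label{la:L2hol}
If there is an admissible weight, then every square-integrable $\varphi\in\MM_n(s)$ is of holomorphic type.
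\end{lemma}

\section{The limit process at the boundary}

When convenient, we regard automorphic forms as functions on $\Sp_n(\Q)\backslash\Sp_n(\A)$. Let $P_m$ be the standard parabolic subgroup with Levi factor $\GL_m\times\Sp_{n-m}$, and let $\varphi_P$ denote the constant term of $\varphi$ along $P$. If $\varphi\in\MM_n(s)$, then the restriction of $\varphi_P$ to the Levi factor determines $\varphi_P$, and it is annihilated by the right hand side of \eqref{eq:reduce}.

\subsection{Lowering the degree}

Let $t>0$ be the coordinate on the factor $\GL_1$ of $P_1$. Then $A_{11}$ acts as $t\partial_t$. Applying \eqref{eq:reduce} to the two factors gives the following result.

\begin{prop}\label{prop:limit}
Let $\varphi\in\MM_n(s)$. If $s\ne0$, then
\[
\varphi_{P_1}=t^\ell\varphi^++t^k\varphi^-\qquad\text{with}\quad\varphi^\pm\in\MM_{n-1}(s\pm\tfrac12).
\]
The roots for $\varphi^+$ are $(\ell,k-1)$, and those for $\varphi^-$ are $(\ell-1,k)$. If $s=0$, then $t^{-\ell}\varphi_{P_1}$ is a polynomial of degree at most one in $\log t$, and its leading coefficient lies in $\MM_{n-1}(\frac12)$.
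\end{prop}

Here $\MM_0(\,\cdot\,):=\C$. For $\re s>0$ we have $\varphi^+=\lim_{t\to\infty}t^{-\ell}\varphi_{P_1}$, and $\varphi^-$ is the next term in the expansion. For $n=2$ and type $(\frac12,j-\frac12)$, limits of this kind appear in \cite{RR}.

We use the following facts from \cite[I.3.4, I.4.11, III.3.2]{MW}. An automorphic form vanishes if the cuspidal parts of all its constant terms vanish. The space of automorphic forms is the direct sum of invariant subspaces, indexed by the classes of cuspidal data. A \emph{cuspidal exponent} of $\varphi$ along $P$ is a system $(\nu_m)$ of generalized eigenvalues of the operators $H_m$ on the cuspidal part of $\varphi_P$, where $m$ runs over $n_1,n_1+n_2,\dots,n-r$. Finally, $\varphi$ is square-integrable if and only if, for all cuspidal exponents, the numbers
\[
\Lambda_m:=\nu_m-\tfrac12m(2n+1-m)
\]
have negative real part.

Accordingly we write
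\begin{equation}\label{eq:split}
\MM_n(s)=\mathcal E_n(s)\oplus\mathcal N_n(s).
\end{equation}
Here $\mathcal E_n(s)$ belongs to the cuspidal data on the Borel subgroup and $\mathcal N_n(s)$ to all others. Thus $\mathcal N_n(s)$ consists of the forms whose constant term along the Borel subgroup vanishes. Let $\pi$ be a cuspidal representation of $\Sp_r(\A)$ with $r\ge1$. We say that $\varphi$ \emph{lies over} $\pi$ if it belongs to the datum $1\otimes\pi$ of $\GL_1^{n-r}\times\Sp_r$. If $r<n$, then $\varphi\mapsto\varphi_{P_1}$ is injective on such forms, and the coefficients in Proposition~\ref{prop:limit} again lie over $\pi$.

\begin{lemma}\label{la:hol}
Let $n\ge2$, let $w$ be admissible, and let $\varphi\in\MM_n(s)$.
\begin{enumerate}[(a)]
\item If $\varphi$ is of holomorphic type, then $\varphi_{P_1}=t^w\varphi'$, where $\varphi'$ is of holomorphic type and weight $w$.
\item The converse holds if $\varphi$ lies over some $\pi$ with $r<n$.
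\end{enumerate}
\end{lemma}

\begin{proof}
Put $j:=(\kappa-w)/2$. Let $f'\ne0$ be a holomorphic modular form of degree $n-1$ and weight $w$. Regard it as a holomorphic function $\tilde f$ on $\HH_n$ that depends only on the lower right block of $Z$. We claim that $D^j\tilde f$ restricts to a nonzero multiple of $t^wD^jf'$ on the Levi factor.

This is clear if $j=0$. If $j>0$, then $w\ge\frac n2$, and $\tilde f$ generates an irreducible module in which $D^j\tilde f\ne0$. That module lies in the representation induced from $t^w$ and the module generated by $f'$. In the latter module the vectors of type $\kappa$ are the multiples of $D^jf'$. The claim follows.

For (a), write $\varphi=D^jf$ and let $f'$ be the image of $f$ under Siegel's $\Phi$-operator. For (b), the claim shows that $\varphi_{P_1}=D^j\tilde f$ for a suitable $f'$, and that $\tilde f$ lies in the module generated by $\varphi_{P_1}$. This module is isomorphic to the one generated by $\varphi$.
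\end{proof}

\subsection{Cuspidal exponents}

Recall that the Laplace eigenvalue of a Maass cusp form on $\SL_2(\Z)$ exceeds $\frac14$ (see \cite[Chapter 11]{Iw}).

\begin{prop}\label{prop:exponents}
Let $(\nu_m)$ be a cuspidal exponent of $\varphi\in\MM_n(s)$ along $P$. Then all $n_j\le2$. Moreover, there are numbers $s_m$ with $s_0=s$ and
\begin{equation}\label{eq:Lambda}
\Lambda_m=s_m^2-s^2-\tfrac14m(2n-m)
\end{equation}
that have the following properties.
\begin{enumerate}[(a)]
\item For a factor $\GL_1$ with label $m+1$ we have $s_{m+1}=s_m\pm\frac12$.
\item For a factor $\GL_2$ with labels $m+1,m+2$ we have $s_{m+2}=s_m\in i\R\setminus\{0\}$.
\item If $r\ge1$, then $\MM_r(s_{n-r})$ contains a nonzero cusp form.
\end{enumerate}
\end{prop}

\begin{proof}
Apply a suitable polynomial in the $H_m$ to the cuspidal part of $\varphi_P$. This gives a nonzero cusp form of level one on the Levi factor, on which $H_m$ acts by $\nu_m$ and the maximal compact subgroup acts by $\det^\kappa$. Put $\nu_0:=0$, and define $s_m$ up to sign by
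\begin{equation}\label{eq:sm}
\tfrac14(n+1-m)^2-s_m^2=\ell k-\nu_m.
\end{equation}
This gives \eqref{eq:Lambda}. By \eqref{eq:reduce}, the module generated by the cusp form is annihilated by
\begin{equation}\label{eq:block}
\bigl(\mathbf A_I-\tfrac12(n+1-m)\bigr)^2-s_m^2
\end{equation}
for each factor. For $\Sp_r$ this is (c). For $\GL_1$ it gives $\nu_{m+1}-\nu_m=\frac12(n+1-m)\pm s_m$, and then $s_{m+1}^2=(s_m\pm\frac12)^2$.

Consider a factor $\GL_d$ with $d\ge2$, and relabel its indices by $1,\dots,d$. The module has a nonzero Whittaker functional $\lambda$ for this factor \cite{Sh}. Thus $\lambda\circ A_{a,a+1}=c_a\lambda$ with $c_a\ne0$, and $\lambda\circ A_{ab}=0$ for $b>a+1$. If $d\ge3$, then the composition of $\lambda$ with the $(1,3)$ entry of \eqref{eq:block} is $c_1c_2\lambda\ne0$. So $d=2$.

The $(1,2)$ entry of \eqref{eq:block} is now $A_{12}(A_{11}+A_{22}-n+m)$. Hence $\nu_{m+2}-\nu_m=n-m$, which means $s_{m+2}^2=s_m^2$. The trace of \eqref{eq:block} then says that our cusp form, which has weight $0$ on $\SL_2(\R)$, has Laplace eigenvalue $\frac14-s_m^2$. Choosing the signs of the $s_m$ one after another, we obtain (a) and (b).
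\end{proof}

\begin{cor}\label{cor:exponents}
Let $(\nu_m)$ be as in Proposition~\ref{prop:exponents}.
\begin{enumerate}[(a)]
\item Suppose that $0\le\re s<\frac12$. Then $\re\Lambda_m<0$, except possibly when $P$ is the Borel subgroup, $m=n$, and the exponent is $(m\ell)_m$ or $(mk)_m$. In these cases $\Lambda_n=ns$ and $\Lambda_n=-ns$, respectively.
\item Suppose that $P$ has a factor $\GL_2$, or that $r\ge1$ and $\re s_{n-r}=0$. Then $\re\Lambda_m<0$ for all $m$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $s_m=s+\frac h2$ with $|h|\le m$ and $h\equiv m\pmod2$. With $\sigma_m:=|\re s_m|$ we find that
\[
\re\Lambda_m=h\re s+\tfrac14h^2-\tfrac14m(2n-m)=\sigma_m^2-\sigma_0^2-\tfrac14m(2n-m).
\]

(a) If $m<n$, this is at most $m\re s-\frac12m(n-m)<0$. If $m=n$ and $|h|\le n-2$, it is at most $(n-2)\re s-(n-1)<0$. If $h=\pm n$, then $s_m=s\pm\frac m2$ for all $m$, and \eqref{eq:sm} gives the two listed exponents.

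(b) There is a $\mu<n$ with $\sigma_\mu=0$, and hence $\sigma_m\le\frac12|m-\mu|$. For $m<\mu$ we obtain
\[
\sigma_m^2-\sigma_0^2\le\tfrac m2(\sigma_m+\sigma_0)\le\tfrac14m(2\mu-m)<\tfrac14m(2n-m).
\]
For $m\ge\mu$ we have $\sigma_m^2\le\frac14m^2\le\frac14m(2n-m)$. Equality would require $\mu=0$ and $m=|h|=n$, so that $P$ would be the Borel subgroup.
\end{proof}

\subsection{Fourier series expansions}

The \emph{support} of $\varphi$ is the set of rational symmetric matrices $T$ for which the $T$-th Fourier coefficient along $P_n$ is a nonzero function on $\Sp_n(\A)$. It is stable under $\GL_n(\Q)$. For $n=2$ the next lemma is related to the hypercuspidality of Saito-Kurokawa lifts \cite{PS}.

\begin{lemma}\label{la:isotropic}
Let $n\ge2$, and let $\varphi\in\MM_n(s)$ satisfy $\varphi_{P_2}=0$. Then every $T$ in the support of $\varphi$ is anisotropic over $\Q$, or it is equivalent to a matrix $0\oplus T'$ in the support of $\varphi_{P_1}$.
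\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of $P_1$, and let $U'$ be the corresponding subgroup of $\Sp_{n-1}$. The sum of the Fourier terms with $T_{11}=0$ is the constant term of $\varphi$ along the center of $U$. It suffices to show that this equals $\varphi_{P_1}$.

Expand it into characters of $U(\Q)\backslash U(\A)$. The nontrivial characters are conjugate under $\Sp_{n-1}(\Q)$ to a character $\chi$ that is supported on the root of $A_{12}$. For $v$ in the span of the translates and derivatives of $\varphi$, let $\lambda(v)$ be the $\chi$-coefficient of $v$ at the identity. Then $\lambda\circ A_{12}=c\lambda$ with $c\ne0$, and $\lambda\circ A_{1b}=0$ for $b>2$. For $2<b<1'$ we have $A_{11}A_{1b}=A_{1b}(A_{11}+1)$, and therefore
\[
0=\lambda\circ R_{1b}=c\,\lambda\circ A_{2b}.
\]
These $A_{2b}$ span the Lie algebra of $U'$. So the $\chi$-coefficient of $\varphi$ is left invariant under $U'(\R)$. It is also invariant under $U'(\Q)$, and hence under $U'(\A)$. The group $UU'$ contains the unipotent radical of $P_2$, on which $\chi$ is trivial. Thus the $\chi$-coefficient is a Fourier coefficient of $\varphi_{P_2}=0$.
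\end{proof}

The first step in the next proof follows Howe's \cite{Ho} treatment of singular forms.

\begin{lemma}\label{la:definite}
Let $n\ge2$. Suppose that a nonzero square-integrable $\varphi\in\MM_n(s)$ has no indefinite matrix in its support. Then there is an admissible weight.
\end{lemma}

\begin{proof}
We may assume that $\re s\ge0$. Let $\rho$ be the irreducible unitary representation of $G$ generated by $\varphi$. If $\rho$ is trivial, then $\kappa=\ell k=0$, and $0$ is admissible. Suppose that $\rho$ is nontrivial.

Let $\eta$ be a Schwartz function on the group of translations whose Fourier transform has compact support in the open set of indefinite matrices. For a smooth vector $v$, all Fourier coefficients of $\rho(\eta)v$ vanish on $P_n(\R)$. Since $\Gamma_nP_n(\R)$ is dense in $G$, we obtain $\rho(\eta)v=0$. Hence the spectral measure of the translations is concentrated on the semidefinite matrices. By the Howe-Moore theorem \cite{HM}, the set $\{T_{11}=0\}$ has measure zero.

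It follows that the spectral projections of $\{T\ge0\}$ and $\{T_{11}>0\}$ coincide. The first commutes with $P_n(\R)$ and the second with $\Sp_{n-1}(\R)$. These groups generate $G$, so the projection is $0$ or $1$. Thus the self-adjoint generator of the long root subgroup is definite.

The generator of the rotations in the corresponding $\SL_2(\R)$ is a sum of two conjugates of that operator, so it is definite as well. Because $\kappa\ge0$, all weights of $K$ in $L$ have positive entries. By Lemma~\ref{la:unitary}(a), the sequence $\kappa,\kappa-2,\dots$ therefore reaches some $w\in\{\ell,k\}$. If $w$ is not admissible, then $w=k<\frac n2$ and $\kappa>k$. In this case $s\ge1$, and Lemma~\ref{la:unitary}(b) applies.
\end{proof}

\section{Square-integrable solutions}

We first state what we need from Arthur's classification. See \cite[Theorems 1.5.1 and 1.5.2, Proposition 2.4.3]{Ar}, and for the case of level one \cite[Chapters 6 and 8]{CL} and \cite[\S4.1]{Ta}.

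\begin{thm}[\cite{Ar}]\label{thm:arthur}\
\begin{enumerate}[(a)]
\item Let $\Pi$ be an irreducible subrepresentation of $L^2(\Sp_n(\Q)\backslash\Sp_n(\A))$ that is unramified at all primes. Then $\Pi$ belongs to the packet of a unique parameter
\[
\psi=\tau_1[d_1]\boxplus\dots\boxplus\tau_e[d_e],\qquad\sum_im_id_i=2n+1,
\]
with pairwise distinct terms. Here $\tau_i$ is a self-dual cuspidal representation of $\PGL_{m_i}(\A)$ that is unramified at all primes. It is orthogonal if $d_i$ is odd and symplectic if $d_i$ is even. The Satake parameters and the infinitesimal character of $\Pi$ are those of the isobaric sum of the $\tau_i|\det|^j$, $j\in[d_i]$.
\item Suppose that a local parameter has the form $\psi'\oplus1\oplus\psi'^\vee$. Then its packet consists of the constituents of the representation induced from $P_n$ and the representation of $\GL_n$ attached to $\psi'$.
\item Let $n$ be even, and let $\tau$ be a cuspidal representation of $\PGL_2(\A)$ whose local components are all principal series. If $\varepsilon(\frac12,\tau)=1$, then every member of the packet of $\tau[n]\boxplus1[1]$ occurs once in the discrete spectrum. Otherwise none occurs.
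\end{enumerate}
\end{thm}

Part (c) is the multiplicity formula in a case where all local component groups are trivial. By Jacquet and Shalika \cite{JS}, an isobaric sum is determined by its Satake parameters. Hence the multiset of the $\tau_i|\det|^j$ can be read off from any cuspidal datum and cuspidal exponent of $\Pi$. In particular, all $\tau_i$ are trivial if $\Pi$ belongs to the Borel subgroup.

\begin{prop}\label{prop:generic}
Let $\ell\notin\Z$. If $n\ge2$, then $\MM_n(s)$ contains no nonzero square-integrable form unless $n$ and $\kappa$ are even. If they are even, then the square-integrable forms lie in $\mathcal N_n(s)$ and have a basis $(F_u)$ as in Theorem~\ref{main}(b). For every $n\ge1$, the space $\MM_n(s)$ contains nonzero cusp forms only if $\re s=0$.
\end{prop}

\begin{proof}
Let $n\ge2$, and let $\Pi$ be as in Theorem~\ref{thm:arthur}(a) with $\Pi_\infty\cong L$. The only integer in \eqref{eq:inf} is a single $0$. Every orthogonal irreducible summand of $\psi_\infty$ has integral infinitesimal character, and the other summands come in dual pairs. Hence $\psi_\infty=\psi'\oplus1\oplus\psi'^\vee$. By Theorem~\ref{thm:arthur}(b) and Frobenius reciprocity, the representation of $\GL_n(\R)$ attached to $\psi'$ contains the character $\det^\kappa$ of $\mathrm O(n)$.

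That representation is induced from characters and Speh representations of smaller general linear groups. Their exponents have real part less than $\frac12$ in absolute value, because the $\tau_{i,\infty}$ are unitary and generic. A Speh representation is a quotient of a representation induced from discrete series of $\GL_2(\R)$, so it has no vector fixed by the special orthogonal group. Thus only characters $\sgn(\det)^\kappa|\det|^z$ of groups $\GL_d(\R)$ occur, with $|\re z|<\frac12$.

Comparing the largest real parts in \eqref{eq:inf}, we find that $\frac{n-1}2<\frac12+\frac{d-1}2$ for one of these characters. So $d=n$ and $z=\pm s$. The terms of $\psi$ with $d_i=n$ therefore have $\sum m_i=2$. They are distinct, and $m_i=1$ forces $\tau_i=1$. Hence $\psi=\tau[n]\boxplus1[1]$ with $\tau$ on $\PGL_2$, and $n$ is even.

The component $\tau_\infty$ is induced from $\sgn^\kappa|\cdot|^s\otimes\sgn^\kappa|\cdot|^{-s}$. So $\tau$ is generated by a Hecke-Maass cusp form $u$ with eigenvalue $\frac14-s^2$ and parity $\kappa$, and $\varepsilon(\frac12,\tau)=(-1)^\kappa$. By Theorem~\ref{thm:arthur}(c), $\kappa$ is even.

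Conversely, let $n$, $\kappa$, and $u$ be even. The local packets of $\tau[n]\boxplus1[1]$ consist of the constituents of degenerate principal series. So the global packet has exactly one member that is unramified at all primes and contains $\det^\kappa$ at infinity. It contributes one form $F_u$. Its $L$-function is given by Theorem~\ref{thm:arthur}(a), and it lies in $\mathcal N_n(s)$ because $\tau\ne1$.

For $n\ge2$ the last assertion follows from $\frac14-s^2>\frac14$. If $n=1$, then $\kappa$ is even and $L=I(s)$. So a cusp form yields a Maass cusp form of weight $0$ and eigenvalue $\frac14(1-s^2)$, and again $\re s=0$.
\end{proof}

\begin{prop}\label{prop:cusp}
Let $n\ge1$ and $\ell\in\Z$. Then every nonzero cusp form in $\MM_n(s)$ is of holomorphic type.
\end{prop}

\begin{proof}
We may assume that $s\ge0$. By Lemma~\ref{la:L2hol} it suffices to find an admissible weight. Suppose that there is none, and let $\varphi\ne0$ be a cusp form in $\MM_n(s)$ that generates an irreducible $\Pi$. If $n\ge2$, then its support consists of anisotropic matrices by Lemma~\ref{la:isotropic}. For $n\ge5$ these are definite by Meyer's theorem, which contradicts Lemma~\ref{la:definite}.

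Let $n\le4$. By Lemma~\ref{la:unitary}(b) we have $s\le\frac12$ or $0\le\kappa\le k$. If $\kappa=k=0$, then $0$ is admissible. Hence $k\ge1$, and \eqref{eq:inf} equals
\[
[2\ell-1]\cup[2k-1]\cup[1]\qquad\text{with }\ell\le4.
\]
So the $\tau_i$ are algebraic of motivic weight at most $6$. By \cite[Theorem F]{CL}, the only algebraic cuspidal representation of any $\PGL_m$ of level one and motivic weight less than $11$ is the trivial representation of $\PGL_1$. Thus $\psi=1[2\ell-1]\boxplus1[2k-1]\boxplus1[1]$. The terms are distinct, so $2\le k<\ell$, and therefore $(n,\ell,k)=(4,3,2)$.

For every prime $p$, the component $\Pi_p$ is now the unramified constituent of the degenerate principal series induced from $|\det|_p^{-1/2}$. Let $V_p$ be the split quaternary quadratic space over $\Q_p$. The spherical vector of this series lies in the image of the Weil representation on the Schwartz space of $V_p^4$ (see \cite{KR}). The twisted Jacquet module of the Weil representation at $T$ vanishes unless $V_p$ represents $T$. By exactness the same holds for $\Pi_p$.

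So every $T$ in the support of $\varphi$ is split over all $\Q_p$. Being anisotropic over $\Q$, it is definite by the Hasse-Minkowski theorem. This again contradicts Lemma~\ref{la:definite}.
\end{proof}

\section{Eisenstein series and the main theorem}

If $\kappa$ is odd, then $\mathcal E_n(s)=0$. Indeed, the element $\mathrm{diag}(-1,1,\dots,1)$ of $\GL_n(\Z)\cap\mathrm O(n)$ acts on the constant term along the Borel subgroup both by $1$ and by $(-1)^\kappa$.

If $\kappa$ is even, then $E_{\alpha+z,\beta+z}$ continues meromorphically in $z$ (see \cite[IV.1]{MW}). It belongs to the Borel subgroup and satisfies Maass' equations for all regular $z$. So its leading Laurent coefficient at $z=0$ is a nonzero element of $\mathcal E_n(s)$. We will show that it spans this space, beginning with some classical facts in degree one.

\begin{lemma}\label{la:one}
Let $n=1$ and let $\kappa$ be even.
\begin{enumerate}[(a)]
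\item We have $\dim\mathcal E_1(s)=1$.
\item If $\re s\ge1$ and a nonzero $\varphi\in\mathcal E_1(s)$ has $\varphi^-=0$, then $\ell$ is an even integer and $\ell\le\kappa$.
\item Suppose that an automorphic form of weight $0$ on $\SL_2(\Z)$ has constant term $cy^{\frac12+z}$, where $\re z\ge\frac12$ or $z<-\frac12$. Then $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the leading Laurent coefficient of the Eisenstein series of type $-\kappa$ at $s$. For $\varphi\in\mathcal E_1(s)$, Green's formula shows that the Wronskian of the constant terms of $\varphi$ and $E$ vanishes. This proves (a).

The Eisenstein series of type $\kappa$ has constant term
\[
t^\ell+\frac{(-1)^{\kappa/2}\,2^{2-\ell}\pi\,\Gamma(\ell-1)\,\zeta(\ell-1)}{\Gamma(\frac{\ell+\kappa}2)\,\Gamma(\frac{\ell-\kappa}2)\,\zeta(\ell)}\;t^{2-\ell},\qquad y=t^2.
\]
For $\re\ell\ge2$ the second coefficient can vanish only at a pole of $\Gamma(\frac{\ell-\kappa}2)$. This proves (b).

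In (c), the form becomes a Laplace eigenfunction once its cuspidal part is removed. If $\re z\ge\frac12$, apply (b) with $\kappa=0$ and $s=2z$. If $z<-\frac12$, the eigenfunction is square-integrable with negative eigenvalue, so it vanishes.
\end{proof}

\begin{thm}\label{thm:eis}
We have $\dim\mathcal E_n(s)\le1$ for all $n\ge1$ and $s\in\C$.
\end{thm}

\begin{proof}
We may assume that $\kappa$ is even and $\re s\ge0$. We use induction on $n$, starting from Lemma~\ref{la:one}(a). Let $n\ge2$.

\smallskip
Consider the case $\re s\ge\frac12$. The map $\varphi\mapsto(\varphi^+,\varphi^-)$ is injective on $\mathcal E_n(s)$, and by induction each component lies in a line. Suppose that $\dim\mathcal E_n(s)=2$. Then there are nonzero $\varphi,\omega\in\mathcal E_n(s)$ with $\varphi^+=0$ and $\omega^-=0$.

The constant term of $\omega$ on $\GL_1\times\GL_1\times\Sp_{n-2}$ is
\[
t_1^\ell t_2^\ell\,(\omega^+)^++t_1^\ell t_2^{k-1}(\omega^+)^-.
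\]
The operator $H_2$ acts on the two terms by the distinct eigenvalues $2\ell$ and $n$. The component of $\omega_{P_2}$ that belongs to the eigenvalue $n$ is an automorphic form of weight $0$ on $\SL_2\subset\GL_2$, with constant term $y^{\frac12+s}(\omega^+)^-$. By Lemma~\ref{la:one}(c) we have $(\omega^+)^-=0$. We repeat this with $\omega^+$ in place of $\omega$, which does not change $\ell$, until we reach degree one. There Lemma~\ref{la:one}(b) shows that $\ell$ is even and $\ell\le\kappa$. So $\ell$ is admissible and $2s\in\Z$.

We claim that, for $s\in\frac12\Z$ with $s>0$, every $\varphi\in\mathcal E_n(s)$ with $\varphi^+=0$ is square-integrable. We have $\varphi_{P_1}=t^k\varphi^-$, so that $\Lambda_1=k-n<0$. This settles the case $n=1$. For $n\ge2$, the other $\Lambda_m$ are obtained by adding $\Lambda_1$ to the corresponding numbers for $\varphi^-$. If $s=\frac12$, those have real part at most $0$ by Corollary~\ref{cor:exponents}(a). If $s\ge1$, the component of $\varphi_{P_2}$ for the eigenvalue $n$ has constant term $y^{\frac12-s}(\varphi^-)^+$. This vanishes by Lemma~\ref{la:one}(c), so $\varphi^-$ is square-integrable by induction on the degree. The claim follows.

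By Lemma~\ref{la:L2hol}, our $\varphi$ is of holomorphic type and weight $\ell$. Lemma~\ref{la:hol}(a) gives $\varphi^-=0$. So $\varphi=0$, which is a contradiction.

\smallskip
From now on let $0\le\re s<\frac12$. Then $\mathcal E_n(s)$ contains no nonzero square-integrable form. For the parameter of such a form would be a sum of terms $1[d_i]$ with distinct odd $d_i$. So \eqref{eq:inf} would consist of integers, the largest of which occurs once. But integrality forces $s=0$, and then $\frac{n-1}2$ occurs twice.

Consider the case $0<\re s<\frac12$. Applying $\varphi\mapsto\varphi^+$ $n$ times gives a linear form on $\mathcal E_n(s)$. The forms in its kernel do not have the exponent $(m\ell)_m$. They are square-integrable by Corollary~\ref{cor:exponents}(a), and so they vanish.

\smallskip
It remains to consider $\re s=0$, where we use a Maass-Selberg relation. Let $\varphi\in\mathcal E_n(s)$, and let $\varphi_0$ be the part of $\varphi_{P_n}$ on which $\re\Lambda_n=0$. By Corollary~\ref{cor:exponents}(a), its only possible cuspidal exponents are $(m\ell)_m$ and $(mk)_m$. On $\SL_n(\R)$ both restrict to the exponent of the constant function. So $\varphi_0$ is square-integrable on $\SL_n(\Z)\backslash\SL_n(\R)$, and a power of the Laplace operator annihilates it there. Hence it is constant along $\SL_n(\R)$. For elements of $P_n(\R)$ with positive determinant on $\GL_n$, relation \eqref{eq:reduce} now gives
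\[
\varphi_0=e^{(n+1)x/2}\,b(x),\qquad b''=s^2b,\qquad x:=\tfrac12\log\det Y.
\]
If $b=0$, then $\varphi$ is square-integrable and vanishes. So $\varphi\mapsto b$ is injective.

We lift $\mathcal F$ to $P_n(\R)$ by the Iwasawa decomposition. We claim that $e^{\epsilon x}(\varphi-\varphi_0)$ and $e^{\epsilon x}H_n(\varphi-\varphi_0)$ are square-integrable on $\mathcal F$ for some $\epsilon>0$. Let $t_1,\dots,t_n$ be the coordinates on the torus, and put $t_{n+1}:=1$. The functions $\xi_m:=\log(t_m/t_{m+1})$ are bounded below on $\mathcal F$. By \cite[I.4.1]{MW}, an automorphic form belonging to the Borel subgroup satisfies
\[
|\varphi|^2\,dg\ll(1+|\xi|)^c\sum\exp\Bigl(2\sum_m\xi_m\re\Lambda_m\Bigr)d\xi\,du
\]
on $\mathcal F$. Here the outer sum is over its cuspidal exponents, and $u$ runs over a compact set of unipotent elements.

On the part of $\mathcal F$ where the largest coordinate is $\xi_m$ with $m<n$, this bound and Corollary~\ref{cor:exponents}(a) give exponential decay for $\varphi$ and $\varphi_0$ separately. Where $\xi_n$ is largest, $\varphi-\varphi_{P_n}$ decreases rapidly by \cite[I.2.10]{MW}. There we apply the bound to $\varphi_{P_n}-\varphi_0$, for which all $\re\Lambda_m$ are negative. The same argument applies to the derivatives, and the claim follows.

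Let $X_i$ be an orthonormal basis of the real form of $\fp$. Since $s^2$ is real, $\sum_iX_i^2\varphi$ is a real multiple of $\varphi$. On each $\Gamma_n$-orbit, $\det Y$ attains its maximum in $\mathcal F$. So $x|_{\mathcal F}$ defines a proper Lipschitz function on $\Gamma_n\backslash G$, and its gradient is a constant multiple of $H_n$. Integrate $\max(0,x_0-x)\,\overline\varphi\sum_iX_i^2\varphi$ by parts and take imaginary parts. This gives
\[
\int_{\mathcal F\cap\{x<x_0\}}\im(\overline\varphi\,H_n\varphi)\,\frac{dX\,dY}{\det Y^{n+1}}=0.
\]
The function $b$ grows at most linearly, and $\im(\overline b\,b')$ is constant. By the claim, replacing $\varphi$ with $\varphi_0$ changes the integral by $O(1)$. Hence
\[
\im(\overline b\,b')\int_{\mathcal F\cap\{x<x_0\}}\frac{dX\,dY}{\det Y^{(n+1)/2}}=O(1)\qquad(x_0\to\infty).
\]
The last integral is unbounded, so $\im(\overline b\,b')=0$. This Hermitian form does not vanish identically on the two-dimensional space of solutions of $b''=s^2b$. Therefore $\dim\mathcal E_n(s)\le1$.
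\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\kappa\ge0$ and $\re s\ge0$. We use the decomposition \eqref{eq:split}. Theorem~\ref{thm:eis} and the discussion before Lemma~\ref{la:one} determine $\mathcal E_n(s)$.

Suppose that $\ell\notin\Z$, and let $\varphi\in\mathcal N_n(s)$. Every cuspidal exponent of $\varphi$ involves a factor $\GL_2$ or a factor $\Sp_r$ with $r\ge1$. In the second case the roots of $\MM_r(s_{n-r})$ differ from $\ell$ and $k$ by integers. So $\re s_{n-r}=0$ by Propositions~\ref{prop:exponents}(c) and~\ref{prop:generic}. Corollary~\ref{cor:exponents}(b) shows that $\varphi$ is square-integrable, and Proposition~\ref{prop:generic} gives the theorem for $\ell\notin\Z$.

Suppose that $\ell\in\Z$. We prove by induction on $n\ge1$ that every nonzero $\varphi\in\mathcal N_n(s)$ is of holomorphic type. This implies the theorem. Indeed, $f$ and $D^{(\kappa-w)/2}f$ generate the same module, and the constant term of $f$ along the Borel subgroup is given by its constant Fourier coefficient.

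All $s_m$ are real, so by Proposition~\ref{prop:exponents}(b) no factor $\GL_2$ occurs. We may therefore assume that $\varphi$ lies over a cuspidal representation $\pi$ of $\Sp_r(\A)$. For $r=n$ we apply Proposition~\ref{prop:cusp}, so let $1\le r<n$.

By induction, the forms in degree $n-1$ that Proposition~\ref{prop:limit} provides are of holomorphic type when they are nonzero, and at least one of them is nonzero. Repeated use of Lemma~\ref{la:hol}(a) shows that their weight is the lowest weight $w$ of $\pi_\infty$. In particular, $\kappa-w$ is even and nonnegative. Moreover $w\ge\frac r2$, since holomorphic forms of smaller weight are singular \cite{Fr}.

\smallskip
Consider the case $s\ge\frac12$. If $\varphi^+\ne0$, then $w\in\{\ell,k-1\}$. If $\varphi^-\ne0$, then $w\in\{\ell-1,k\}$.

First let $w\in\{\ell,k\}$. Then $\varphi_{P_1}=t^w\varphi'$ with $\varphi'$ of holomorphic type and weight $w$. If $w$ is admissible, we are done by Lemma~\ref{la:hol}(b). If not, then $w=k<\frac n2$, $s\ge1$, and $\kappa>k$. The only cuspidal exponent is $(mk)_m$, so $\varphi$ is square-integrable. Lemmas~\ref{la:unitary}(b) and~\ref{la:L2hol} then show that $\varphi$ is of holomorphic type.

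Next we exclude $w\notin\{\ell,k\}$. Here either $w=k-1$, or $w=\ell-1$ and $s\ge1$. In both cases $\varphi_{P_1}=t^{n-w}\varphi'$, where $\varphi'\ne0$ is of holomorphic type and weight $w$.

Suppose that $r<n-1$. Then the constant term of $\varphi$ on $\GL_1\times\GL_1\times\Sp_{n-2}$ is $t_1^{n-w}t_2^w\varphi''$ with $\varphi''\ne0$. As a function on $\SL_2$, the form $\varphi_{P_2}$ thus has constant term $y^{\frac12+s}\varphi''$ in the first case and $y^{\frac12-s}\varphi''$ in the second. Both contradict Lemma~\ref{la:one}(c).

Suppose that $r=n-1$. Then $w\ge\frac{n-1}2>k-1$, so $w=\ell-1$ and $s\ge1$. The only cuspidal exponent has $\Lambda_1=k-n<0$, so $\varphi$ is square-integrable. But $\kappa>k$ and $\kappa\not\equiv\ell\pmod2$, which contradicts Lemma~\ref{la:unitary}(b).

\smallskip
It remains to consider $s=0$. Then $n\ge3$ is odd and $\ell=k=\frac{n+1}2$. By Corollary~\ref{cor:exponents}(a) the form $\varphi$ is square-integrable, and by Proposition~\ref{prop:limit} we have $w\in\{\ell,\ell-1\}$. If $w=\ell$, then $\ell$ is admissible and Lemma~\ref{la:L2hol} applies. We show that $w=\ell-1=\frac{n-1}2$ is impossible. Note that there is then no admissible weight, because $\kappa\not\equiv\ell\pmod2$.

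Suppose that $r<n-1$. Then $\varphi$ has a cuspidal exponent with $\nu_1=\ell$ and $\nu_2=2\ell-1$, that is, $\Lambda_1=\Lambda_2-\Lambda_1=\frac{1-n}2$. Some irreducible constituent $\Pi$ of the representation generated by $\varphi$ has the same exponent. So the character $|\cdot|^{(n-1)/2}$ occurs at least twice in the isobaric sum attached to $\Pi$. The parameter of $\Pi$ then contains two distinct terms $1[d]$ and $1[d']$ with odd $d,d'\ge n$. This is absurd, since $d+d'>2n+1$.

Suppose that $r=n-1$. There is no cusp form of weight $1$ on $\Gamma_2$ \cite{Fr}, so $n\ge5$. We have $\varphi_{P_2}=0$, and the support of $\varphi_{P_1}$ consists of semidefinite matrices, because $\pi_\infty$ is a lowest weight module. By Lemma~\ref{la:isotropic} and Meyer's theorem, the support of $\varphi$ contains no indefinite matrix. Lemma~\ref{la:definite} now yields an admissible weight, which is a contradiction.
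\end{proof}

\end{document}
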